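\documentclass{iopart}
\usepackage{iopams}

\begin{document}
\title[The silent universe conjecture]{The silent universe conjecture
for irrotational dust with arbitrary cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A silent universe is an irrotational dust solution of Einstein's equations whose Weyl tensor is purely electric. The silent universe conjecture says that, for cosmological constant $\Lambda=0$, such a solution of Petrov type I is a Bianchi I model. For $\Lambda>0$, Van den Bergh and Wylleman found inhomogeneous exceptions. We classify the type I solutions locally for every $\Lambda$. They are the Bianchi I models and, if $\Lambda>0$, these exceptions.

Inhomogeneity imposes an algebraic condition on the motion of a single fluid element. We continue this condition through complex states to a self-similar vacuum solution, where a few terms of a series decide it. No computer algebra is used.
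\end{abstract}

\maketitle

\section{The silent universe conjecture}
In 1997, Henk van Elst, Claes Uggla, William Lesame, George Ellis and Roy Maartens \cite{vanElst}, and also Carlos Sopuerta \cite{Sopuerta}, arrived at the following conjecture. Call a solution of $G_{\alpha\beta}+\Lambda g_{\alpha\beta}=\rho\,u_\alpha u_\beta$ \emph{silent} if the unit timelike field $u$ is geodesic and irrotational and the magnetic part of the Weyl tensor vanishes. It has Petrov type I if the electric part has three distinct eigenvalues. The conjecture is that, for $\Lambda=0$, every silent solution of type I is a Bianchi I model,
\begin{equation}
\label{bianchi}
ds^2=-dt^2+\sum_i l_i(t)^2(dx^i)^2 .
\end{equation}

Silent solutions were proposed as models of structure formation, because each fluid element obeys a closed system of ordinary differential equations \cite{MPS,BMP}. Alan Barnes and Robert Rowlingson \cite{BR} treated the algebraically special case, which leads to the Szekeres models. Marc Mars \cite{Mars} proved the conjecture in vacuum. The case with a three-dimensional isometry group is in \cite{Sopuerta,WV}. Pantelis Apostolopoulos and Jaume Carot \cite{AC} published a covariant argument for dust with $\Lambda=0$, which we do not use. Norbert Van den Bergh and Lode Wylleman \cite{VW} discovered that the statement fails for $\Lambda>0$, and determined the solutions for which one eigenvalue of the expansion vanishes. To our knowledge, it has remained open whether there are further exceptions for either sign of $\Lambda$. We prove that there are none.

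\medskip\noindent
\textbf{Theorem.} \emph{Consider a smooth silent solution of Petrov type I, with arbitrary $\Lambda$ and $\rho$. Near every point of an open dense subset there are coordinates with $u=\partial_t$ in which either (\ref{bianchi}) holds, or $\Lambda=\mu^2>0$ and}
\begin{equation}
\label{exception}
\fl
ds^2=-dt^2+\big(e^{\mu t}+\phi(x^1,x^3)\big)^2(dx^1)^2
+\big(e^{-\mu t}+\psi(x^2,x^3)\big)^2(dx^2)^2+(dx^3)^2,
\end{equation}
\begin{equation}
\label{phipsi}
\fl
\partial_3^2\phi+\Lambda\phi=0,\qquad
\partial_3^2\psi+\Lambda\psi=0,\qquad
\partial_3\phi\,\partial_3\psi+\Lambda\phi\psi=0 .
\end{equation}

The metrics (\ref{exception}) are the ones found in \cite{VW}. In particular, the statement of the conjecture holds for all $\Lambda\le0$.

The idea comes from the work of Toshiaki Fujiwara, Hiroshi Fukuda, Hiroshi Ozaki and Tetsuya Taniguchi on Saari's homographic conjecture \cite{FFOT}. They combine a constraint with the equations of motion into an algebraic necessary condition, and continue it to a point that no physical motion reaches. There, one order of an expansion leaves a few parameter values and the next order removes them. In our problem the condition involves seven variables, so we must also prove that a suitable point can be reached. For this we study poles on a complex algebraic closure, as is done in celestial mechanics in \cite{AK,MC}.

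Section \ref{sec:motion} contains the equations of motion, and section \ref{sec:condition} the necessary condition for inhomogeneity. In section \ref{sec:continuation} we continue the condition to a self-similar vacuum. The expansions in section \ref{sec:proof} finish the proof. Section \ref{sec:discussions} contains some remarks.

\section{Equations of motion}
\label{sec:motion}
We use one result of \cite{BR}. Near each point of an open dense set, a silent solution of type I has coordinates in which
\begin{equation}
ds^2=-dt^2+\sum_i l_i(t,x)^2(dx^i)^2,\qquad u=\partial_t .
\end{equation}
As in \cite{Mars}, we work with the scale factors, which we also write $(l_1,l_2,l_3)=(a,b,c)$. A prime means $\partial_t$, and $(i,j,k)$ is a permutation of $(1,2,3)$.

Since the magnetic part and $G_{0i}$ vanish, the second fundamental form of the slices $t=$ constant is a Codazzi tensor. This means
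\begin{equation}
\label{codazzi}
\partial_j l_i=\beta_{ji}\,l_j,\qquad \beta_{ji}'=0 .
\end{equation}
The sectional curvature of a slice in the $ij$-plane is therefore
\begin{equation}
\label{kappa}
K_k=\frac{\kappa_k}{l_il_j},\qquad
\kappa_k=-\partial_i\beta_{ij}-\partial_j\beta_{ji}-\beta_{ki}\beta_{kj},\qquad \kappa_k'=0 .
\end{equation}
For two functions of $t$, define
\begin{equation}
B(w,z)=wz''+w'z'+w''z-\Lambda wz,\qquad R(w,z)=B(w,z)' .
\end{equation}
The diagonal spatial Einstein equations are
\begin{equation}
\label{motion}
B(l_i,l_j)=-\kappa_k,\qquad\mbox{so that}\qquad R(l_i,l_j)=0 .
\end{equation}

Put $\lambda=\Lambda/3$, $\theta_i=l_i'/l_i$, $e_i=l_i''/l_i-\lambda$, $\theta=\sum\theta_i$ and $v=abc$. We call $\mathbf s=(\theta_i,e_i,\lambda)\in\mathbb C^7$ the \emph{state}. Equation (\ref{motion}) becomes
\begin{equation}
\label{state}
\fl
\theta_i'=e_i+\lambda-\theta_i^2,\qquad
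e_i'=-\theta e_i+(\theta_k-\theta_i)e_j+(\theta_j-\theta_i)e_k,\qquad \lambda'=0 .
\end{equation}
The curvatures and the density are polynomials in the state,
\begin{equation}
K_k=\lambda-\theta_i\theta_j-e_i-e_j,\qquad \rho=-2\sum e_i .
\end{equation}
They satisfy $K_k'=-(\theta_i+\theta_j)K_k$ and $\rho'=-\theta\rho$, so their zero sets are invariant. Type I means that the $e_i$ are distinct. Then no two of $a,b,c$ are proportional as functions of $t$. We call a state \emph{vacuum} if $\rho=0$, and \emph{trivial} if $e=(e_1,e_2,e_3)=0$.

The vector $g=ve$ satisfies
\begin{equation}
\label{linear}
g'=\Big(\sum\theta_iM_i\Big)g,\qquad M_1+M_2+M_3=0,
\end{equation}
where $M_3g=(g_2,\,g_1,\,-g_1-g_2)$, and $M_1,M_2$ are obtained by permutation. On the vacuum plane $\sum g_i=0$, the matrix $M_3$ has eigenvalues $\pm1$, and $(1,-1,0)$ belongs to $-1$.

\section{Necessary condition}
\label{sec:condition}
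Suppose first that all $\beta_{ij}$ vanish on an open set. Then $l_i=l_i(t,x^i)$ and $\kappa_k=0$, so
\begin{equation*}
\big(c\,(ab'-a'b)\big)'=aB(b,c)-bB(a,c)=0 .
\end{equation*}
Hence $\theta_3=-(\log|ab'-a'b|)'$ is independent of $x^3$, and so depends on $t$ only. The same holds for $\theta_1$ and $\theta_2$. Reparametrizing each $x^i$ gives (\ref{bianchi}).

Now suppose, after renumbering, that $(\beta,\gamma)=(\beta_{31},\beta_{32})\ne(0,0)$ on an open set $\Omega$. We have $\partial_3(a,b,c)=(\beta c,\gamma c,y)$, where $y=\partial_3c$. Differentiating (\ref{motion}) with respect to $x^3$ gives two equations for the one function $y$,
\numparts
\begin{eqnarray}
R(a,y)=-\beta R(c,c),\label{first}\\
R(b,y)=-\gamma R(c,c).\label{second}
\end{eqnarray}
\endnumparts
Their compatibility is our necessary condition. Adding a constant multiple of $c$ to $y$ changes nothing.

To see that the condition is algebraic, put
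\begin{equation*}
J=(\hat\beta,\hat\gamma,X,Y)=(\beta c/a,\ \gamma c/b,\ \partial_3\theta_3,\ \partial_3e_3)
\end{equation*}
and $Z=(\theta_3-\theta_1)(e_3-e_2)+(\theta_3-\theta_2)(e_3-e_1)$. Then $R(c,c)=2c^2Z$, and
\begin{eqnarray}
\hat\beta'=(\theta_3-\theta_1)\hat\beta,\qquad
\hat\gamma'=(\theta_3-\theta_2)\hat\gamma,\qquad
X'=Y-2\theta_3X,\nonumber\\
Y'=-(\theta_3+2\theta_1)Y-(e_3+2e_1)X-2\hat\beta Z,\label{J}\\
0=(\theta_1-\theta_2)Y+(e_1-e_2)X+(\hat\beta-\hat\gamma)Z.\label{constraint}
\end{eqnarray}
Conversely, any complex solution of (\ref{state}), (\ref{J}) and (\ref{constraint}) gives a solution of (\ref{motion}), (\ref{first}) and (\ref{second}), with $l_i=\exp\int\theta_i\,dt$ and $y=c\int X\,dt$.

Our aim is to show that $\theta_3=0$ on an open subset of $\Omega$.

\section{Continuation of the necessary condition}
\label{sec:continuation}
\subsection{The invariant variety}
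Rescaling time acts with weight $1$ on $\theta_i,X$, weight $2$ on $e_i,\lambda,Y$, and weight $0$ on $\hat\beta,\hat\gamma$. By a \emph{cone} we mean a complex algebraic set invariant under this action. Dimensions and limits of states are understood modulo rescaling.

Let $\mathcal V$ be the smallest cone containing the values of $(\mathbf s,J)$ on $\Omega$. Shrink $\Omega$ so that $\mathcal V$ is minimal. Then $\mathcal V$ is irreducible, because the preimage of one of its components has interior points. Let $V$ be the closure of its projection to the space of states. A homogeneous polynomial identity on $\Omega$ can be differentiated with respect to $t$ and $x^3$. Hence $\mathcal V$ and $V$ are invariant under the complex flow, and we have the following tangency property.

\medskip\noindent
(T) \emph{For $(\mathbf s,J)\in\mathcal V$, the variation of the state induced by $\delta(a,b,c)=(\beta c,\gamma c,y)$ is tangent to $V$.}
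\medskip

For example, if $K_1=0$ on $V$, then $B(b,y)+\gamma B(c,c)=-\delta\kappa_1=0$.

Call a state, and its solution, \emph{good} if it has type I and lifts to a point of $\mathcal V$ with $(\hat\beta,\hat\gamma)\ne0$. The good states contain a Zariski open subset of $V$, and are dense in $V$ in the ordinary topology. Equation (\ref{constraint}) and all its derivatives are linear in $J$, and having a common nonzero solution is a closed condition on $\mathbf s$. So \emph{every} state of $V$ admits a nonzero solution $J$ of (\ref{J}) and (\ref{constraint}).

\subsection{Self-similar states}
The rest points of the flow modulo rescaling are the solutions $l_i=T^{p_i}$. Here either $T=t$, $\Lambda=0$ and we put $\epsilon=1$, or $T=e^t$ and we put $\epsilon=0$. In both cases
\begin{eqnarray}
\fl
B(T^p,T^q)=f(p,q)T^{p+q-2\epsilon},\qquad
f(p,q)=p^2+pq+q^2-\epsilon(p+q)-\Lambda,\nonumber\\
\fl
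R(T^p,T^q)=\chi(p,q)T^{p+q-3\epsilon},\qquad
\chi(p,q)=(p+q-2\epsilon)f(p,q).\label{symbol}
\end{eqnarray}
We need $\chi(p_i,p_j)=0$ for all three pairs. If the $p_i$ are distinct, $f$ vanishes for at least two pairs. This gives $\sum p_i=\epsilon$, then $K_1=K_2=K_3=0$ and $\rho=-2\Lambda$. If the exponents are $(p,p,p_*)$, we solve $\chi(p,p)=\chi(p,p_*)=0$. Up to permutation and rescaling, the vacuum rest points are as follows.
\begin{itemize}
\item The Kasner conic $K_1=K_2=K_3=\rho=\lambda=0$, on which $\sum p_i=\epsilon$ and $\sum_{i<j}p_ip_j=0$. Its points with two equal exponents are $D=(\frac23,\frac23,-\frac13)$ and the Taub point $(0,0,1)$. Only the Taub points are trivial.
\item The point $S=(\frac23,\frac23,\frac43)$, with $\epsilon=1$.
\item The Nariai point $N=(0,0,1)$, with $\epsilon=0$ and $\Lambda=1$.
\item The trivial points $(1,1,1)$ and $(1,1,0)$ with $\epsilon=1$, and $(1,1,\pm1)$ with $\epsilon=0$ and $\lambda=1$.
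\end{itemize}

We use standard facts on invariant manifolds \cite{HPS,IY}. Take the chart $\theta=1$ and the time $\log v$. The eigenvalues transverse to the Kasner conic are $1+p_i$, $1$ and $2$, corresponding to $K_i$, $\rho$ and $\lambda$. Near a real Kasner point they have positive real parts. So every nearby orbit converges backwards to a nearby Kasner point. The orbits with a given limit fill an analytic hypersurface transverse to the conic.

The rest of this section proves the following statement.

\medskip\noindent
(V) \emph{$V$ contains a nontrivial Kasner point, a point $S$, or a point $N$.}
\medskip

Assume the contrary until the end of the section.

\subsection{Limits at trivial states}
\label{sec:trivial}
Near the Taub point $(0,0,1)$, both $V$ and the set $e=0$ lie in the hypersurface $h=0$ of orbits converging to that point. Thus $h=\sum h_ie_i$ with analytic $h_i$. Along the tangent to the Kasner conic, $e$ has direction $(1,-1,0)$ and $dh\ne0$. It follows that

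\medskip\noindent
(A) \emph{if nontrivial states of $V$ tend to the Taub point $(0,0,1)$, the direction of $e$ does not tend to $(1:-1:0)$.}
\medskip

The same holds with permuted indices. Put
\begin{equation*}
\fl
|e|=\max|e_i|,\qquad
\|\mathbf s\|=\max(|\theta_i|,|e|^{1/2},|\lambda|^{1/2}),\qquad
\Delta=|e|/\|\mathbf s\|^2\le1 .
\end{equation*}
Let nontrivial states $\mathbf s_n\in V$ of norm $1$ converge to a trivial state, with $\rho/|e|\to0$. Take the corresponding solutions with $l_i(0)=1$, and divide $g$ by $|e(\mathbf s_n)|$. A subsequence converges to solutions of $l_i''=\lambda l_i$ and to a nonzero solution $\tilde g$ of (\ref{linear}) in the vacuum plane. The convergence holds along every compact path in complex time that avoids the zeros of the limiting $l_i$. We claim the following.

\medskip\noindent
(B) \emph{Along some path, $|\tilde g|$ is bounded below and $\tilde\Delta=|\tilde g|/(|v|\,\|\mathbf s\|^2)\to\infty$. If $\lambda=0$ in the limit, at least two $\theta_i$ are equal, and if exactly two are equal then $\tilde g$ is not constant.}
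\medskip

Let $\zeta=t$ if $\lambda=0$, and $\zeta=\exp(2\sqrt\lambda\,t)$ otherwise. Up to a common factor, $l_i$ is a polynomial of degree at most one in $\zeta$. It has one zero $\zeta_i$ on the Riemann sphere, with $\zeta_i=\infty$ for a constant. Since $\sum M_i=0$, equation (\ref{linear}) is a Fuchsian system with residue $M_i$ at $\zeta_i$.

If all $\zeta_i$ coincide, $\tilde g$ is constant and $v=l_1^3$. Either $l_1$ has a zero or it is a nonconstant exponential. In both cases $\tilde\Delta\to\infty$ as $l_1\to0$.

Otherwise each singular point has residue $\pm M_i$, with eigenvalues $\pm1$. In a local coordinate $\eta$, a branch of $\tilde g$ either is holomorphic and zero there, or grows like $1/\eta$. If no branch grew anywhere, $\tilde g$ would be single valued, holomorphic on the sphere and zero somewhere, hence zero. So some branch grows.

By (A) and a diagonal argument, no branch grows at a finite time where exactly one $l_i$ vanishes. At every other singular point $|v|\,\|\mathbf s\|^2=O(|\eta|^{-1/2})$. Indeed, this quantity is bounded at a common zero of two $l_i$, and at a singular point $t=\infty$ when $\lambda=0$. It has order $|\eta|^{\pm1/2}$ at a singular point $\zeta=0$ or $\infty$ when $\lambda\ne0$. This gives the required path.

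Finally, if $\lambda=0$ and the $\theta_i$ are distinct, two of the $\zeta_i$ are finite simple zeros of $v$. Every branch is holomorphic and zero at both, and loops around them generate the monodromy. Then $\tilde g$ is rational with two zeros and at most one simple pole, which is impossible. This proves (B).

We use (B) to keep limits away from the trivial states. Let $W\subset V$ be an irreducible invariant cone. If $\rho\not\equiv0$ on $W$, put $G=|e|/|\rho|$. If $\rho\equiv0$ and $\lambda K_1K_2K_3\not\equiv0$, put $G=|e|\,|\lambda/(K_1K_2K_3)|^{1/2}$. In both cases $G$ is unchanged by rescaling, and is a constant multiple of $|g|$ along each solution.

\medskip\noindent
(C) \emph{If $G$ is unbounded on $W$, its denominator vanishes at a nontrivial state of $W$.}
\medskip

We choose almost extremal points, in the manner of Zalcman's lemma \cite{Zalcman}. On an algebraic arc along which $G\to\infty$, both $G$ and $\Delta$ behave like powers of the parameter. So there are $L>0$ and states of $W$ with values $G_n\to\infty$ and $\Delta_nG_n^L\to\infty$. On the part of $W$ where $0<G<\infty$, choose $\mathbf s_n$ of norm $1$ at which
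\begin{equation*}
\Phi_n=\Delta\,\min(1,G/G_n)^L
\end{equation*}
is at least half its supremum. Then $G(\mathbf s_n)^L\ge\Delta_nG_n^L/2\to\infty$. A nontrivial limit of the $\mathbf s_n$ proves (C). If a limit were trivial, the inequality $\Phi_n\le2\Phi_n(\mathbf s_n)$ along the solutions would give $\tilde\Delta\min(1,|\tilde g|)^L\le2$ on every path. This contradicts (B).

\subsection{Reaching a vacuum rest point}
We first show that $V$ contains a nontrivial vacuum state. If not, (C) shows that the rational functions $e_i/\rho$ are bounded on $V$, hence constant. Then $g$ is constant along a good solution with $\rho\ne0$. By (\ref{linear}), the quantity $w=g_k(\theta_i-\theta_j)$ is the same for the three cyclic permutations $(i,j,k)$. Type I gives $w\not\equiv0$, and so $\sum1/g_k=0$. From (\ref{state}),
\begin{equation*}
\frac{w'}{w}=\frac{(g_i-g_j)g_k}{vw}-\theta+\theta_k .
\end{equation*}
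The sum of these three equations gives $3w'/w=-2\theta$. The difference of two of them gives $vw^2=-3g_1g_2g_3$, hence $2w'/w=-\theta$. Thus $\theta=0$, and the $\theta_i$ are distinct constants. The three $K_k$ are then equal and constant, and $K_k'=\theta_kK_k$ makes them zero.

So all $K_k$ vanish on $V$. By (T), $B(a,y)=-\beta B(c,c)$ and $B(b,y)=-\gamma B(c,c)$, where now
\begin{equation*}
B(e^{\theta_it},e^{rt})=(r-\theta_j)(r-\theta_k)e^{(\theta_i+r)t}.
\end{equation*}
If $\beta\ne0$, the first equation forces the exponent $r=2\theta_3-\theta_1$ to occur in $y$. The second requires $r=\theta_1$ or $r=\theta_3$, which is false. The case $\gamma\ne0$ is the same. This contradiction gives the vacuum state.

Choose a minimal irreducible invariant cone $W\subset V\cap\{\rho=0\}$ that contains a nontrivial state. By minimality, each of $K_1,K_2,K_3,\lambda$ either vanishes identically on $W$ or vanishes only at trivial states. They do not all vanish identically, since $W$ is not contained in the Kasner conic. By (B), the trivial states of $W$ with $\lambda=0$ lie on the three lines $\theta_i=\theta_j$. Each $K_k$ has finitely many zeros on these lines.

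Suppose $\dim W\ge2$. If $\lambda\equiv0$, some $K_k\not\equiv0$ has a curve of zeros in $W$, which we have just excluded. If $\lambda\not\equiv0$, its zero set in $W$ contains one of the three lines, so $K_1K_2K_3\not\equiv0$. By (C), the functions $e_i^2\lambda/(K_1K_2K_3)$ are bounded, hence constant. Then $g$ is constant along the solutions in $W$, and so is its limit $\tilde g$ at a general point of that line. This contradicts (B).

Since $W$ is not a rest point, it is a curve, and all its rest points are trivial. Let $\Sigma$ be its compact normalization and $\ell$ a general linear form. The differential
\begin{equation*}
\omega=d\log\ell(g)=\big(\ell(e)'/\ell(e)+\theta\big)\,dt
\end{equation*}
is unchanged by rescaling, so it is meromorphic on $\Sigma$. Away from the rest points, $g$ is holomorphic in $t$ and the residues of $\omega$ are nonnegative.

Consider a point of $\Sigma$ over a trivial rest point. Put $P=\sum p_i\ne0$ and $\varpi=\theta\,dt/P$. The form $\varpi$ has a pole there, because the vector field in the chart $\theta=1$ vanishes. Hence the limiting direction of $e$ is an eigenvector of $\sum p_iM_i$. If $m$ is its eigenvalue, then
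\begin{equation*}
\fl
\omega=(m+o(1))\varpi,\qquad
d\log\big(\ell(e)/\theta^2\big)=(m-P+2\epsilon+o(1))\varpi .
\end{equation*}
The last form has a simple pole with positive residue, since $e/\theta^2\to0$. The possible values are listed below; (A) excludes $m=-1$ at the Taub point.
\begin{center}
\begin{tabular}{ccccc}
exponents & $\epsilon$ & $m$ & $P-2\epsilon$ & $m/(m-P+2\epsilon)$\\ \hline
$(1,1,1)$ & 1 & $0$ & $1$ & $0$\\
$(1,1,0)$ & 1 & $\pm1$ & $0$ & $1$\\
$(0,0,1)$ & 1 & $1$ & $-1$ & $1/2$\\
$(1,1,1)$ & 0 & $0$ & $3$ & $0$\\
$(1,1,-1)$ & 0 & $\pm2$ & $1$ & $2$ or $2/3$
\end{tabular}
\end{center}
So all residues of $\omega$ are nonnegative. Their sum is zero, and therefore only the points $(1,1,1)$ can occur.

Now, a function among $\lambda,K_k$ that is not identically zero has a zero on $\Sigma$. By invariance, this zero is a rest point. If $\lambda\equiv0$, a zero of $K_k$ would be the point in the first row, but there $K_k=-1$. If $\lambda\not\equiv0$, a zero of $\lambda$ is the point in the first row. There $d\log(\lambda/\theta^2)=(2+o(1))\varpi$ and $d\log(\ell(e)/\theta^2)=(-1+o(1))\varpi$ cannot both have positive residue. This proves (V).

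\section{Proof of the classification}
\label{sec:proof}
Consider a solution converging exponentially in $\log T$ to a rest point, with $T\to0$ at a real Kasner point and $T\to\infty$ at $S$ or $N$. By the Poincar\'e--Dulac theorem \cite{IY}, after a shift of $t$ and constant rescalings, $l_i=T^{p_i}(1+\cdots)$. The dots stand for a series of decaying terms $T^q(\log T)^j$, whose coefficients depend analytically on the initial state. The solution $y$ of the linear equation (\ref{first}) also has a series in powers and logarithms.

We say that $r$ \emph{dominates} $r'$ if $|T^{r-r'}|\to\infty$. A \emph{leading exponent} of a series is an exponent dominated by no other. By (\ref{symbol}), if $w=T^p(1+\cdots)$ and $r$ is a leading exponent of $z$, then either $\chi(p,r)=0$, or $p+r-3\epsilon$ is a leading exponent of $R(w,z)$. If the equation is homogeneous at that order and $r$ is a simple root, the term carries no logarithm. A leading term $T^{p_3}$ of $y$ is always removed by subtracting a multiple of $c$. The indices $1$ and $2$ may be exchanged in all arguments.

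\subsection{Kasner points with distinct exponents}
Let such a point lie in $V$. Its exact solution admits $J\ne0$. We have
\begin{equation*}
\chi(p_i,r)=(r-p_j)(r-p_k)(r+p_i-2\epsilon),
\end{equation*}
and no $p_i$ equals $\epsilon$. Hence $\chi(p_3,p_3)\ne0$, and the greatest common divisor of $\chi(p_1,r)$ and $\chi(p_2,r)$ is $r-p_3$. If $\beta=\gamma=0$, then $y$ is a multiple of $c$ and $J=0$. So let $\beta\ne0$. The exponent $r=2p_3-p_1$ occurs in $y$ by (\ref{first}), and is a root of $\chi(p_2,\cdot)$ by (\ref{second}). This gives $3p_1+p_2=0$, that is,
\begin{equation}
\label{special}
(p_1,p_2,p_3)=(-2/7,\ 6/7,\ 3/7).
\end{equation}
Therefore $V$ meets the Kasner conic in finitely many points, all real. Near each of them, every solution in $V$ converges to that point.

Take a good solution converging to (\ref{special}). The smallest transverse eigenvalue is $5/7$, and (\ref{motion}) gives
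\begin{equation*}
\fl
a=t^{-2/7}(1+At^{5/7}+\cdots),\quad
b=t^{6/7}(1+o(t^{5/7})),\quad
c=t^{3/7}(1+\case32At^{5/7}+\cdots),
\end{equation*}
with $\kappa_1=-75A/49$. By (\ref{first}), all exponents of $y$ are at least $6/7$. If $\gamma\ne0$, equation (\ref{second}) would need an exponent at most $0$. So $\gamma=0$, $\beta\ne0$, and
\begin{equation*}
y=\case32\beta\,t^{8/7}+y_1t^{13/7}+\cdots .
\end{equation*}
At the next order, (\ref{second}) gives $y_1=0$, while (\ref{first}) gives $70y_1+90\beta A=0$. Hence $A=0$. Thus $K_1$ vanishes at all nearby good states, and so on $V$. Then (T) requires $B(b,y)=0$, whereas $B(b,y)=75\beta/49$. So (\ref{special}) is not in $V$.

\subsection{Two equal exponents}
\label{sec:equal}
Let a good solution converge to $D$, $S$ or $N$. Write $p$ for the repeated exponent and $p_*$ for the other one. We need the following roots, where $r_\pm=(-1\pm i\sqrt{15})/6$.
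\begin{center}
\begin{tabular}{cccc}
 & $\chi(p,\cdot)$ & $\chi(p_*,\cdot)$ & $\chi(2p_*-p,\cdot)$\\ \hline
$D$ & $4/3,\ 2/3,\ -1/3$ & $7/3,\ 2/3,\ 2/3$ & $10/3,\ (7\pm i\sqrt{63})/6$\\
$S$ & $4/3,\ 2/3,\ -1/3$ & $2/3,\ r_\pm$ & $0,\ (-1\pm i\sqrt7)/2$\\
$N$ & $1,\ 0,\ -1$ & $0,\ -1,\ -1$ & $-2,\ -1\pm i\sqrt2$
\end{tabular}
\end{center}

Suppose that $c$ has the exponent $p_*$. We have $\chi(p_*,p_*)\ne0$, and $2p_*-p$ dominates all roots of $\chi(p,\cdot)$. So $y$ is a nonzero multiple of $T^{2p_*-p}(1+\cdots)$. The nonzero function $w=\gamma a-\beta b$ satisfies $R(c,w)=R(y,w)=0$. Its leading exponents must lie in both of the last two columns, which are disjoint. This case is impossible.

So we may assume that $b$ has the exponent $p_*$. Put $\alpha=c-a\ne0$ and $z=y+\beta\alpha$. Since $R(a,c)=0$,
\begin{equation}
\label{reduced}
\fl
R(b,\alpha)=0,\qquad R(a,z)=-\beta R(\alpha,\alpha),\qquad R(b,z)=-\gamma R(c,\alpha).
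\end{equation}
At $D$ the leading exponent of $\alpha$ is $r=7/3$. At $S$ let $r$ be a leading exponent, so $r=r_+$ or $r_-$. In both cases $\chi(p,r)\chi(r,r)\ne0$. The term with $\gamma$ forces in $z$ the exponent $r_\gamma=p+r-p_*$, and the term with $\beta$ forces $r_\beta=2r-p$. At $D$ these are $10/3$ and $4$. At $S$ their real parts are $-5/6$ and $-1$. In both cases $r_\gamma$ dominates $r_\beta$.

The only root common to $\chi(p,\cdot)$ and $\chi(p_*,\cdot)$ is $2/3$. It is simple for the first, so we remove it from $z$ using $c$. Then no exponent of $z$ dominates the forced ones. If $\gamma\ne0$, then $r_\gamma$ is a leading exponent of $z$, and the middle equation of (\ref{reduced}) requires $\chi(p,r_\gamma)=0$. If $\gamma=0$, then $r_\beta$ is a leading exponent, and the last equation requires $\chi(p_*,r_\beta)=0$. The table excludes both.

Thus no good solution converges to $D$, or to $S$ as $t\to\infty$. In particular, \emph{$V$ contains no nontrivial Kasner point}.

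\subsection{The saddles $S$ and $N$}
Linearize (\ref{motion}) with relative perturbations $T^q$. The determinant is a nonzero multiple of
\begin{equation}
\label{det}
\chi(p,p+q)\,\chi(p_*,p+q)\,\chi(p,p_*+q).
\end{equation}
Three zero roots come from constant factors in the $l_i$. At $N$, with $\Lambda=1$ fixed, the remaining eigenvalues are $1$, $-1$ (four times) and $-2$. At $S$, we drop the root $-1$ of time translation and add the eigenvalue $2$ of $\lambda$. The eigenvalues are then $2/3$, $2$, $-2/3$, $-5/3$ and $r_\pm-2/3$.

Both points are hyperbolic. If $V$ contains one of them, then either $V$ lies locally in its stable manifold, or $V$ contains a nonconstant orbit of its unstable manifold. The second alternative follows by taking a limit of the points where orbits leave a small neighbourhood.

On both unstable manifolds the two equal scale factors are a Friedmann solution $w$,
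\begin{equation}
\label{friedmann}
w'^2=m/w-\kappa+\lambda w^2,\qquad m\ne0,\qquad B(w,w)=-\kappa .
\end{equation}
The third factor $w_*$ is obtained by differentiating $w$ with respect to a parameter, which gives $R(w,w_*)=0$.

At $N$ we have $m=2/3$, $\kappa=1$ and $w_*=w'$. Continuing to $w=0$ leads to $D$, which is not in $V$. So if $N\in V$, then $V$ lies locally in the stable manifold of $N$.

At $S$ we have
\begin{equation*}
w_*=w'\int_0^w\frac{dw}{w'^3},\qquad(\kappa,\lambda)\ne(0,0).
\end{equation*}
These solutions tend to $S$ as $t\to0$, and fill its two-dimensional unstable manifold. If $S\in V$, section \ref{sec:equal} shows that $V$ contains one of them. If $dw/w'^3$ had a nonzero period on the curve (\ref{friedmann}), we could return to $w=0$ with $w_*$ asymptotic to a nonzero multiple of $w'$, and reach $D$. So the integral is single valued and odd in $w'$, and $w_*$ is a rational function of $w$. It has a double zero at $w=0$ and is $O(w)$ at infinity, so it has a finite pole. This can only be at a double zero $w_0$ of $m/w-\kappa+\lambda w^2$. As $w\to w_0$, we have $w'/w\to0$ and $w_*'/w_*\to\pm\sqrt\Lambda$, and the state tends to a point $N$.

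Together with (V), this shows that $V$ contains a point $N$, and lies locally in its stable manifold.

\subsection{Expansion at the Nariai point}
Take a good solution converging to $N$. By section \ref{sec:equal}, we may assume that $b$ is the growing factor. With $\Lambda=1$ and $\xi=e^{-t}$, write
\begin{equation*}
\fl
a=1+\sum_{n\ge1}a_n\xi^n,\quad
c=1+\sum_{n\ge1}c_n\xi^n,\quad
b=\xi^{-1}+\sum_{n\ge0}b_n\xi^n,\quad
z=\sum_{n\ge1}z_n\xi^n,
\end{equation*}
and $\alpha_n=c_n-a_n$. The coefficients are polynomials in $t$. The form of $z$ follows from (\ref{reduced}) and the table, after subtracting a multiple of $c$. We compare the nonconstant terms of $B$, using
\begin{equation*}
B(\xi^m,\xi^n)=(m^2+mn+n^2-1)\xi^{m+n},\qquad t\xi^n=-\partial_n\xi^n .
\end{equation*}

The first order of (\ref{motion}) shows that $a_1+c_1$ and $b_0$ are constant, and that $\alpha_1=A+A_1t$. The lowest orders of (\ref{reduced}) show that $z_1$ is constant, that $z_2=\gamma A_1$, and that
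\begin{equation}
\label{order2}
3z_2\xi^2+B(a_1\xi,z_1\xi)=-\beta B(\alpha_1\xi,\alpha_1\xi).
\end{equation}
If $A_1\ne0$, the coefficients of $t^2$, $t$ and $1$ in (\ref{order2}) give in turn $\beta=0$, $z_1=0$ and $\gamma=0$. Hence $A_1=0$ and $z_2=0$. Also $A\ne0$, because the leading exponent of $\alpha$ is $-1$.

The second order of (\ref{motion}) gives $a_2=c_2=-a_1c_1/3$ and $b_1'=a_2$. The order $\xi^3$ of $B(a,z)$ gives $8z_3+6a_2z_1=0$. The order $\xi^2$ of $B(b,z)$ gives $6z_3+(2b_1-3a_2)z_1=-2\gamma c_1A$. The coefficient of $t$ in the last equation shows $a_2z_1=0$, so $z_3=0$. With (\ref{order2}), we obtain
\begin{equation}
a_1z_1=-\beta A^2,\qquad a_1c_1z_1=0,\qquad b_1z_1=-\gamma c_1A .
\end{equation}
There are three cases.

If $z_1=0$, then $\beta=0$, $\gamma\ne0$ and $c_1=0$. The equation $R(a,z)=0$ gives $z=0$, so $R(c,c)=0$. A leading exponent of $c-1$ would be a root of $\chi(0,\cdot)$ below $-1$, and there is none. Hence $c=1$.

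If $z_1\ne0$ and $c_1=0$, then $a_2=c_2=b_1=0$. Our solution agrees through relative order $\xi^2$ with the exact solution $(1+a_1\xi,\ \xi^{-1}+b_0,\ 1)$. Since (\ref{det}) has no root below $-2$, the two coincide. Again $c=1$.

If $z_1\ne0$ and $a_1=0$, then $\beta=0$, $c_1=A$ and $b_1=-\gamma A^2/z_1\ne0$. The third order of (\ref{motion}) gives
\begin{equation*}
a_3=-c_3=b_1A/6\ne0,\qquad b_2=-2a_3 .
\end{equation*}
The order $\xi^4$ of $B(a,z)$ and the order $\xi^3$ of $B(b,z)$ give
\begin{equation*}
15z_4+12a_3z_1=0,\qquad 12z_4+6b_2z_1=16\gamma a_3 .
\end{equation*}
Therefore
\begin{equation}
\label{last}
\gamma=-\frac{27}{20}z_1,\qquad b_1=\frac{27}{20}c_1^2 .
\end{equation}

Suppose $\theta_3\not\equiv0$ on $V$. Choose a smooth point of $V$ near $N$ with a neighbourhood of good states on which $\theta_3\ne0$. The third case holds throughout this neighbourhood, so the analytic function $b_1-\frac{27}{20}c_1^2$ vanishes on it. By (T), its derivative along the variation $\delta(a,b,c)=(0,\gamma c,z)$ is zero. But $\delta b_1=\gamma A$ and $\delta c_1=z_1$, so by (\ref{last}) this derivative is $-\frac{81}{20}Az_1\ne0$. We conclude that $\theta_3=0$ on $V$, and hence on $\Omega$.

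\subsection{The metric}
We return to the real solution on $\Omega$. Since $c'=0$, equation (\ref{motion}) says that $a''-\Lambda a$ and $b''-\Lambda b$ are independent of $t$. If $\Lambda=0$, type I requires $a$ and $b$ to have degree exactly two in $t$, and then $B(a,b)$ is not constant. So $\Lambda=\mu^2\ne0$, and
\begin{equation*}
a=A_0+A_+e^{\mu t}+A_-e^{-\mu t},\qquad b=B_0+B_+e^{\mu t}+B_-e^{-\mu t}.
\end{equation*}
The equation $R(a,b)=0$ gives $A_+B_+=A_-B_-=0$. Type I requires both $a$ and $b$ to be nonconstant. If $\Lambda<0$, a real nonconstant $a$ has $A_+A_-\ne0$, which makes $b$ constant. Hence $\Lambda>0$, and locally we may assume $A_-=B_+=0$.

By (\ref{codazzi}), $\partial_1c=\partial_2c=\partial_2a=\partial_1b=0$ and $\partial_3A_+=\partial_3B_-=0$. Reparametrizing each $x^i$, we get $c=A_+=B_-=1$, which is (\ref{exception}). Equations (\ref{kappa}) and (\ref{motion}) then become (\ref{phipsi}).

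Every nonempty open set contains either an open set on which all $\beta_{ij}$ vanish, or a set $\Omega$ as in section \ref{sec:condition}. The theorem follows.

\section{Discussions}
\label{sec:discussions}
Type I silent universes are now classified locally for every value of the cosmological constant. No energy condition, symmetry or spatial analyticity was assumed. We have not studied how the local pieces may be joined across the remaining nowhere dense set.

The choice of $g=ve$ is what keeps the calculation short. Its poles lead to vacuum states with nonzero Weyl curvature, where the necessary condition is decisive within the first few orders. Thus we never have to solve the condition at a Friedmann singularity or at de Sitter infinity. As in \cite{FFOT}, it does not matter whether the physical motion approaches the point of expansion.

The method needs the evolution along a flow line to be a polynomial system of ordinary differential equations. A pressure gradient or a magnetic part of the Weyl tensor generally couples neighbouring flow lines, and our argument does not cover those cases.

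\end{document}
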